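\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\uhr}[1]{\!\upharpoonright_{#1}}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\n}{\smallskip\noindent}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\begin{document}

\title{Random upper bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that some $\Delta^0_2$ set is not $K$-reducible to any Martin-L\"of random set, answering a question of Miller and Nies. In fact, the sets with a random upper bound in the $K$-degrees form a meager class. The proof rests on a lower bound for an online allocation problem whose requests come from a random walk on a tree.
\end{abstract}

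\maketitle

\section{Introduction}

A random set can hold a great deal of information. Ku\v cera \cite{Ku} and G\'acs \cite{Ga86} showed that every set is computable from a Martin-L\"of random (ML-random) set. Information can also be measured directly, by the prefix-free complexity $K$ of initial segments. Following Downey, Hirschfeldt, and LaForte \cite{DHL}, one writes $X\le_K Y$ if
$$K(X\uhr n)\le K(Y\uhr n)+O(1).$$
The ML-random sets are those with $K(Y\uhr n)\ge n-O(1)$, so they are closed upward. Miller and Nies \cite[Question 9.8]{MN} (2006) asked whether they are also cofinal: is every set $K$-reducible to an ML-random set?

Upper bounds in this ordering are scarce. Miller and Yu \cite{MY} proved that the two halves of an ML-random set have no common upper bound. On the other hand, Liu \cite{Liu} showed that no $K$-degree is maximal, and Zhao \cite{Zh} that every set has an upper bound of effective Hausdorff dimension~1, as well as a Kurtz random one. The closest result to ours is due to Barmpalias and Liu \cite{BL}. They gave a negative answer for the stronger reducibility $\le_{rK}$, defined by $K(X\uhr n\mid Y\uhr n)=O(1)$. The question itself remained open; see Wang \cite{Wa} for a recent discussion.

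\begin{thm}\label{main}
There is a $\Delta^0_2$ set $X$ such that $X\not\le_K Y$ for every ML-random set $Y$. Every weakly $2$-generic set also has this property, so the sets with an ML-random upper bound form a meager class.
\end{thm}

By upward closure, such an $X$ has no common upper bound with any ML-random set. Since $\le_{rK}$ implies $\le_K$, the theorem contains that of \cite{BL}.

An $rK$-reduction lets each string code only boundedly many others. A $K$-reduction supplies no coding at all, and yields at best a bound on average. In Section~\ref{game} we reduce Theorem~\ref{main} to a finite game, as Barmpalias and Liu did for their theorem. In Section~\ref{walk} we prove a lower bound on average for an allocation problem. In Section~\ref{strategy} we show that a strategy for the opponent in the game would violate this bound. Allocation games on trees go back to G\'acs \cite{Ga83}, and the device of giving each string a length of its own appears in Miller and Yu \cite{MY}. We use standard facts on $K$ (see \cite{DH}), on martingales, and on electrical networks (see \cite[Ch.~2]{LP}).

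{\it Notation.} Logarithms are binary. For a string $\sigma$ let $\lambda(\sigma)=2^{-|\sigma|}$, and extend $\lambda$ additively to sets of strings of one length. For a function $a\ge0$ on strings let $\|a\|=\sum_\sigma\lambda(\sigma)a(\sigma)$. A measure on pairs of strings of one length induces measures on pairs of each shorter length.

\section{Upper bounds and a finite game}\label{game}

The game has as parameters a string $\sigma_0$, a rational $\eps\in(0,1]$, and an integer $L\ge|\sigma_0|$. Builder and Opponent control functions $a$ and $b$, respectively, on the strings of length at most $L$. Both are initially $0$, and their values are multiples of $1/L!$. In each of $L$ rounds, Builder may increase $a$, keeping $\|a\|\le7\eps$. Then Opponent may increase $b$, keeping $\|b\|\le1$. He must also present a map $F$ that sends each extension $x$ of $\sigma_0$ of length $L$ to a string of length $L$, with
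\begin{equation}\label{legal}
a(F(x)\uhr m)\le\min\{1,b(x\uhr m)\}\qquad(m\le L).
\end{equation}
Builder wins if at some round Opponent has no legal move.

\begin{prop}\label{win}
For all $\sigma_0$ and $\eps$, Builder has a winning strategy for some~$L$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main} from Proposition~\ref{win}]
For each $\sigma_0$ and $i$, find $L$ and a winning strategy for $\eps=2^{-2|\sigma_0|-2i}$ by search. Play it against the opponent who waits for a new stage $s$ at which $b(\sigma)=2^{|\sigma|-K_s(\sigma)}$, rounded down, gives him a legal move. At some round he waits forever. Let $a_{\sigma_0,i}$ be Builder's function at that round. Since $\sum_{\sigma_0,i}2^i\|a_{\sigma_0,i}\|<\infty$, the coding theorem gives $c_0$ such that always
$2^ia_{\sigma_0,i}(\tau)\le2^{|\tau|-K(\tau)+c_0}$.

Let $\mathcal D_c$ be the set of strings $\sigma$ for which no $\tau$ of the same length satisfies
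$$K(\tau\uhr m)\ge\max\{m,K(\sigma\uhr m)\}-c\quad\text{for all }m\le|\sigma|.$$
If $\sigma_0$ had no extension in $\mathcal D_c$, then for $i=c+c_0$ the opponent would eventually satisfy (\ref{legal}). So the sets $\mathcal D_c$ are dense. They are uniformly computable in $\emptyset'$, and a set that meets all of them has no ML-random upper bound.
\end{proof}

\begin{question}
For which unbounded functions $g$ does every $X$ have an ML-random $Y$ with $K(X\uhr n)\le K(Y\uhr n)+g(n)+O(1)$?
\end{question}

\section{Random walks and allocations}\label{walk}

In this section a store is used up to serve the requests of a random walk. We show that it cannot be used efficiently unless its parts are shared by many vertices.

Fix integers $N<k\le N^2$. Consider the rooted tree of depth $k$ in which each inner vertex has $B$ children. A walk starts at the root and moves in continuous time, crossing each adjacent edge at rate $1$. It stops when its time at the root reaches a given constant, at most $N$. Each arrival at a leaf is a \emph{request}.

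\begin{df}\rm
An \emph{allocation} consists of a finite probability space $\mathcal Y$, successively finer partitions of $\mathcal Y$ indexed by the \emph{levels} $1,\dots,k$, and for each request a nonnegative function on $\mathcal Y$, determined by the walk up to that request.

The classes of the $n$th partition are the \emph{pages} of level $n$, and $y[n]$ is the one containing $y$. The \emph{flow} that a page receives from a request is the mean of the function over the page. A vertex of depth $n$ \emph{owns} a page of level $n$ from the first time that a request below the vertex gives the page positive flow. The \emph{local time} of a page is the time that the walk spends at its current owners.

Let $\ell_0=\lfloor N^{1/8}\rfloor$. A page of level $n$ is \emph{bad} if it receives flow exceeding $N^{-1/2}$ in some time interval during which the walk stays at depths greater than $n-\ell_0$.
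\end{df}

Ancestors of owners own the corresponding larger pages. Let $V(y,n)$ be the final number of owners of $y[n]$, and let $V_d(y,n)$ be the number of their ancestors at depth $\max\{n-\lfloor d\rfloor,0\}$. Then $V_d$ is nonincreasing in $d$. If two owners have their deepest common ancestor at distance $d'$, then $V_d>V_{d''}$ whenever $d<d'\le d''$.

We keep $N,k$ fixed and let $B\to\infty$, with one allocation for each $B$ considered. Probabilities refer to the walk and an independent $y\in\mathcal Y$. The sequence of allocations is \emph{diffuse} if the following hold on the levels in $[N,k)$:
\begin{itemize}
\item $\EE V(y,n)$ stays bounded;
\item the pages owned by any one vertex of depth $n+1$ fill at most a fraction $\beta$ of any page of level $n$, where $\beta=\beta(B)\to0$.
\end{itemize}
We assume this throughout the section, and use only pages of these levels.

For a vertex $v$, let $D_v(t)$ be the distance from $v$ to the deepest common ancestor of $v$ and the walk, and let $L_v(t)$ be the time spent at $v$. If $v'$ is the ancestor of $v$ at distance $d$, then
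\begin{equation}\label{mart}
\min\{D_v,d\}-L_v+L_{v'}\quad\text{is a martingale.}
\end{equation}
In particular, after any stopping time the expected time at $v$ is at most $k+N$.

For a directed edge $e$, let $M_e$ be the number of jumps along $e$ minus the time spent at its tail. An edge \emph{belongs to $y$} once its deeper end owns a page containing $y$.

\begin{lemma}\label{avg}
Let $M^y=\sum_e\int H^y_e\,dM_e$. Suppose that $H^y_e$ is predictable, is bounded independently of $B$, and vanishes unless $e$ currently belongs to $y$ and has both ends at depths in $[n,k)$. Let $\overline M$ be the average of $M^y$ over the page $y[n]$. Then $\sup_t|\overline M_t|\to0$ in $L^2$.
\end{lemma}

\begin{proof}
The $M_e$ are orthogonal martingales, and $\langle M_e\rangle$ is the time at the tail of $e$. An edge as above belongs to at most a fraction $\beta$ of each page of level $n$. By Cauchy--Schwarz, the final second moment of $\overline M$ is $O(\beta(k+N)\sum_{n\le m<k}\EE V(y,m))$. Now apply Doob's inequality.
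\end{proof}

Thus an inequality that holds for each $y$ up to such a martingale holds on average over each page of level $n$, up to an error $o(1)$. Since the errors tend to $0$ in $L^1$, we may sum them over any set of pages, \emph{even one chosen with hindsight}. All lists of choices below have length independent of $B$, so choices from them may also be made with hindsight.

A \emph{stretch} $(\tau,s)$ consists of a page $\tau$ of some level $n\ge N$ and a length $s<k-n$. Its \emph{points} are the pairs $(y,m)\in\tau\times[n,n+s)$; means and densities refer to the normalized product measure. It is \emph{$(A,\delta,\eta)$-filled from time $u$} if there is $t\ge u$ such that, during $[u,t]$, the local time of $\tau$ is at most $As$ and $y[n+s]$ receives flow at least $\eta$ for all but a fraction $\delta$ of the $y\in\tau$.

\begin{thm}\label{alloc}
For all $z\ge0$, $A,M,P\ge1$, and $0<\rho<1/2$ there is $\delta>0$ as follows. Fix $N,s\ge1/\delta$, $\eta\ge N^{-\rho}$, and a level $n$, and assign a stopping time $u$ to each page of level $n$. Then the following holds for $\tau=y[n]$ with probability tending to $1$. If $(\tau,s)$ is $(A,\delta,\eta)$-filled from $u$, the mean of $V$ is at most $M$, and the points with a bad page have density at most $\delta$, then the mean of $V-V_{s/P}$ is at least $z$.
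\end{thm}

\begin{cor}\label{noalloc}
For each $C\ge1$ there are $\Lambda$ and $\delta>0$ such that, for even $N\ge1/\delta$ and $k=2^\Lambda N+1$, no diffuse sequence satisfies all of the following.
\begin{itemize}
\item[(i)] The total flow into each page is at most $2$, and $y[k]$ receives expected total flow at least $1/C$.
\item[(ii)] $\sum_{N\le n<k}\EE V(y,n)/n\le C\Lambda$.
\item[(iii)] $\sum_{N\le n<k}\PP(y[n]\text{ is bad})/n\le\delta$.
\end{itemize}
\end{cor}

\begin{proof}
The total flow $\varphi_n$ into $y[n]$ is a martingale in $n$, bounded by $2$. So for some $s=2^jN$ with $j<\Lambda$ we have $\EE(\varphi_{2s}-\varphi_s)^2\le12/\Lambda$, while $\EE V$ has mean at most $6C$ on $[s,2s)$. Choose $n\in[s,3s/2)$ with $\EE V(y,n)\le12C$. By (\ref{mart}), the expected local time of $y[n]$ is at most $12C(n+N)\le30Cs$. Also $\PP(\varphi_n\ge1/(2C))\ge1/(4C)$.

By the inequalities of Markov and Chebyshev, there are $A,M$ depending only on $C$ such that, with probability at least $1/(8C)$, the stretch $(y[n],s/2)$ is $(A,M/\Lambda,1/(4C))$-filled from time $0$, the mean of $V$ is at most $M$, and bad pages have density at most $M\delta$. For large $\Lambda$ and small $\delta$ this contradicts Theorem~\ref{alloc} with $z=M+1$.
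\end{proof}

To prove the theorem, we first find shorter intervals of levels that are served within one excursion of the walk. A \emph{layout} consists of a power of two $x$, some intervals $I=[p,p+x)\subseteq[n+16x,n+s)$ with all $p$ congruent modulo $x$, and for each of them a stopping time $u_I$ depending on $y$ only through $y[p-16x]$. For $m\in I$ let $\kappa_t(y,m)$ be the flow into $y[m]$ during $[u_I,t]$. Level $m$ is \emph{touched} once $\kappa_t(y,m)>0$. Let $t_I$ be the first visit to depth $p-16x$ after $p$ is touched. It depends on $y$ only through $y[p]$.

\begin{lemma}\label{layout}
For all $A,M,P\ge1$ and $\eps,\zeta>0$ there is $\theta>0$ as follows. For $s\ge1/\theta$ and any $n,\eta,u$ there is a list of layouts, each with $32x\le s/P$ and covering all but $\eps s$ levels, such that the following holds with probability tending to~$1$. If $(\tau,s)$ is $(A,\theta,\eta)$-filled from $u$ and $V$ has mean at most $M$, then in one of the layouts all but a fraction $\zeta$ of the pairs $(y,I)$ are \emph{complete}, meaning that $t_I<\infty$ and $\kappa_{t_I}(y,m)\ge\theta\eta$ for all $m\in I$.
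\end{lemma}

\begin{proof}
We may assume that $\eps$ and $\zeta$ are small powers of two, and it suffices to obtain $O(\zeta)$ in place of $\zeta$. A large constant $R$ and a small constant $\xi$, depending only on $A,M,\eps,\zeta$, will be fixed below.

Take a power of two $X\le\eps s/(8RP)$ and let $x=\eps X/64$. Take $m_0$ among the first $X$ levels from $n+\eps s/4$ on. Let $m_j=m_0+jX$, $j\le q$, be the levels of this form less than $n+s$. The intervals start at $p=m_j+ix$, where $j<q$ and $16\le i<X/x$. Over values of $X$ with disjoint ranges $(x,RX]$, the means of $V_x-V_{RX}$ sum to at most $M$. So we can list values of $X$, with $s/X$ bounded, such that for one of them and (by averaging) some $m_0$,
\begin{equation}\label{quiet}
\begin{gathered}
V\text{ has mean }O(M)\text{ on the levels }m_j,\\
V_x-V_{RX}\text{ has mean at most }\xi\text{ on the levels }p.
\end{gathered}
\end{equation}

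Let $r_j(t)$ be the average over $y[m_j]$ of $(1-f/\eta)^+$, where $f$ is the flow into the page of level $n+s$ during $[u,t]$. Put $\omega=\xi\zeta^2/q$ and $\theta_j=\omega^{q+1-j}$, and choose $\theta\le\zeta^2\theta_0/4$ for all listed choices. Let $T_j$ be the first time that $r_j\le\theta_j$. By Markov's inequality within $y[m_j]$, we have $T_j<T_{j+1}$ for at most a fraction $\omega$ of the $y$. So if $t$ witnesses that the stretch is filled, all but a fraction $2\zeta^2$ of the $y$ are \emph{orderly}: $T_q\le\dots\le T_0\le t$.

\n{\it Step 1: bounding local times.} Let $M'=\lceil M/\zeta\rceil$. During $[T_{j+1},T_j)$, let $h(v)$ be the probability that a walk from $v$ reaches depth $n$ before a current owner of $y[m_j]$. We put $h=1$ at depths at most $n$. Follow the value of $h$ at the position of our walk, stopping if the $T_j$ occur out of order. The value is $0$ whenever $j$ changes, since the walk is then below an owner. Let $S=\sum_{n\le m<n+s}V(y,m)$. Apart from a martingale as in Lemma~\ref{avg}, the value changes in three ways.

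First, it drops to $0$ when $y[m_j]$ gets a new owner. If this adds $d$ edges to the forest spanned by the owners below depth $n$, the drop is at most $d/(m_j-n)$. No edge is added twice, because $j$ only decreases. So the drops total at most $4S/(\eps s)$.

Second, it has negative drift at owners of $\tau$. The rate is at most the total current of $h$, which equals its energy. Comparing with a function that falls linearly over $\lceil\eps s/4\rceil$ levels, Dirichlet's principle bounds this by $16S/(\eps s)^2$.

Third, at an owner $v$ of $y[m_j]$ it has positive drift equal to the current into $v$. With at most $M'$ owners this is at least $(M')^{-M'}/s$. Indeed, a current of at least $1/s$ leaves depth $n$ in the direction of $v$. At a branching at distance $d$ above $v$, the branch of $v$ has conductance at least $1/d$, out of a total of at most $M'/d$.

Now average over $\tau$ at time $t$. Let $\Delta_j(y)$ be the local time of $y[m_j]$ in $[T_{j+1},T_j]$ if $y$ is orderly and $V(y,m_j)\le M'$, and $0$ otherwise. Then $\sum_j\Delta_j$ has mean at most $C_1s+o(1)$, where $C_1$ depends only on $A,M,\eps,\zeta$.

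\n{\it Step 2: quick pages.} For a page of level $m_j$, let $u_j$ be the first time by which $T_{j+1}$ has occurred for a fraction at least $2\zeta$ of its elements. If at most a fraction $\zeta$ of them are not orderly and it has at most $M'$ owners, its local time in $[u_j,T_j]$ is at most $1/\zeta$ times its mean of $\Delta_j$. So for all but a fraction $O(\zeta)$ of the pairs $(y,j)$, we have $u_j\le T_j<\infty$ and this local time is at most $A'X$, where $A'=C_1/\zeta^2$.

Put $R=\lceil A'/\zeta\rceil+1$. Let $v$ be the owner above the request at time $u_j$. Apply (\ref{mart}) with $d=(R-1)X$ from time $u_j$, until $D_v=d$ or the time at $v$ reaches $2A'X$. By Lemma~\ref{avg}, the first alternative occurs for a fraction $O(\zeta)$. Hence all but a fraction $O(\zeta)$ of the pages $y[m_j]$ are \emph{quick}: they satisfy the bounds of the last paragraph, and the walk stays at depths greater than $m_j-(R-1)X$ during $[u_j,T_j]$.

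\n{\it Step 3: one excursion.} For $I\subseteq[m_j,m_{j+1})$ let $u_I=u_j$. Call $y$ \emph{open} while $r_{j+1}>\theta_{j+1}/2$. At time $T_j$ at most a fraction $2\omega$ of $y[m_j]$ is open.

Suppose that $y$ is open at $t_I<\infty$. Let $w$ be the vertex of depth $p-x$ above the request that first touched $p$. Let $d=p-x-m_j$, and let $L$ be the time spent since $t_I$ at the ancestor of $w$ of depth $m_j$. From $t_I$ on, $\min\{D_w,d\}e^{L/d}$ is a martingale until $D_w=0$. Stop it then, or when $L=2A'X$. It starts at $15x$ and is bounded by $Xe^{2A'X/x}$. By Lemma~\ref{avg}, in each page of level $m_j$ it ends with $D_w>0$ for at least a fraction $c=(x/X)e^{-2A'X/x}$ of these $y$, up to measure $o(1)$. Put $\xi=c\zeta$.

Take such a $y$ in a quick page. The walk does not visit $w$ in $(t_I,T_j]$. So either $y$ is open at $T_j$, or $y[p]$ receives flow in $(t_I,T_j]$ from an owner not below $w$. In the second case $V_x(y,p)>V_{RX}(y,p)$. By (\ref{quiet}), the pairs $(y,I)$ with $y$ open at $t_I<\infty$ therefore form a fraction $O(\zeta+(\omega+\xi)/c)=O(\zeta)$.

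Just before $u_j$ we have $r_{j+1}>\theta_{j+1}$ for all but a fraction $2\zeta$. If $t_I=\infty$, such a $y$ stays open forever. So for all but a fraction $O(\zeta)$ of the pairs, $t_I<\infty$ and $y[m_{j+1}]$ receives flow at least $\theta_0\eta/2$ during $[u_I,t_I]$. By the maximal inequality within $y[p]$, all but twice that fraction of the pairs are complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{alloc}]
The case $z=0$ is trivial. We assume the theorem for $z$ and prove it for $z+1/200$. The plan is to cover most of the stretch by shorter filled stretches. These contribute $z$ through owners that branch at short distances. The rest will come from owners that branch at longer distances.

Let $\eps$ be a power of two, small compared with $1/(z+1)$, and let $\rho<\rho_1<1/2$. We apply the inductive hypothesis twice, both times with $M_1=M/\eps^2$, $P_1=9/\eps$, and $\rho_1$. For $A_1=4M_1/\eps$ it gives $\delta_1$. For $A_2=10^5M_1/(\eps\delta_1)$ it gives $\delta_2\le\delta_1$. Let $\eps_1\le\eps^2\delta_2$ be a power of two, and let $\chi=\eps_1/M$. Take $G\ge1$ from Claim~1 below, and take $\theta$ from Lemma~\ref{layout} with $\zeta=\chi/(4000G)$. Finally let $\delta$ be small compared with all of these, so that $N$ is large. Constants in $O(\cdot)$ are absolute.

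Consider a stretch as in the theorem, and a layout given by Lemma~\ref{layout}. For a threshold $\eta'$ and a touched level $m\in I$, let $\alpha_{\eta'}(m)$ be the largest $m'\in[p,m)$ such that $\kappa(y,m')\ge\eta'$ just before $m$ was touched. If there is none, let it be $p-1$. It is nondecreasing in $m$ and nonincreasing in $\eta'$. Given $\eta^*$, write $\alpha=\alpha_{2\eta^*}$. For a complete pair let $e(m)$ be the largest $m'\in I$ with $\alpha(m')<m$.

\n{\bf Claim 1.} {\it There is $G$, depending only on $\eps_1,\rho,\rho_1$, such that for some $\eta^*=2^{-i}\theta\eta\ge N^{-\rho_1}$, $i\ge0$, the points in the intervals are \emph{regular} except for density $O(\eps_1)$. Here $(y,m)$ is regular if its pair $(y,I)$ is complete and there is $\ell\ge\ell_0$ such that
\begin{itemize}
\item[(i)] $m-\alpha(m)$ and $e(m)-m$ are at most $G\ell/1000$;
\item[(ii)] the walk visits depth $m-\ell$ at a time when $0<\kappa(y,m)<\eta^*$.
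\end{itemize}}

We consider only complete pairs. Let $d(m)=m-\alpha_{\eps_1\eta^*}(m)$. There are at least $\frac12(\rho_1-\rho)\log N$ choices of $\eta^*$. Since $1\le m-\alpha_{\eta'}(m)\le N^2$, the sum of $\log((m-\alpha(m))/d(m))$ over these choices is at most $2\log(2/\eps_1)\log N$. So for one choice $m-\alpha(m)\le G_0d(m)$ except for density $\eps_1$, where $G_0$ depends only on $\eps_1,\rho,\rho_1$.

Next, $e(m)-m\le(m-\alpha(m))/\eps_1$ for all but $\eps_1x$ levels of $I$. Indeed, let $m_1$ be the last exception, and $m_{i+1}$ the last exception not exceeding $\alpha(m_i)$. The intervals $(\alpha(m_i),m_i]$ cover the exceptions. The intervals $(m_i,e(m_i)]$ are at least $1/\eps_1$ times as long, and they are disjoint because $e(m_{i+1})<m_i$.

Finally, call $m'$ \emph{overtaken} if at some time $\kappa(y,m')<2\eps_1\eta^*$ while $\kappa(y,m)\ge\eta^*$ for some $m\ge m'$ in $I$. By the maximal inequality within $y[m']$, applied just before $\kappa(y,m')$ reaches $2\eps_1\eta^*$, such points have density at most $2\eps_1$. By the maximal inequality for intervals, apart from density $O(\eps_1)$, more than half of the levels in $(m-d(m),m]$ are not overtaken and do not have a bad page. Let $m'$ be the least of these. From the first touch of $m$ until $\kappa(y,m)$ reaches $\eta^*$, the page $y[m']$ receives flow at least $\eps_1\eta^*>N^{-1/2}$. So the walk visits depth $m'-\ell_0$ in between. Take $\ell=m-m'+\ell_0\ge d(m)/2$ and $G=2000G_0/\eps_1$. This proves the claim.

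\n{\it Boxes and tokens.} Let $J$ range over the intervals obtained from an $I$ by repeated halving. Let $J^+$ be the parent of $J$, with $I^+=I$. Put
$$g(J)=\min J-|J|,\qquad o(J)=\min J-16|J|.$$
A \emph{box} of size $|J|$ is a set of points $\tau'\times J$, where $\tau'$ is a page of level $g(J)$. Any two boxes are nested or disjoint.

During $[u_I,t_I]$ we create \emph{tokens} for $(y,I)$. A token has a weight and a touched level $m\in I$. Its \emph{height} is $D_v$, where $v$ is the owner from which $y[m]$ last received flow before the token was created. Its \emph{value} is weight times height. It is \emph{removed} when $y[m]$ next receives flow. Heights never exceed $17x$.

Whenever the walk arrives at depth $o(J)$, we create the following tokens and offer them to the box $y[g(J)]\times J$.
\begin{itemize}
\item[(a)] A token of weight $1/|J|$ at each \emph{eligible} $m\in J$, unless one was created for this $m$ and $J$ before. Eligible means that $0<\kappa(y,m)<\eta^*$, that $m-\alpha(m)\le G|J|$, and that no touched $m'>m+G|J|$ in $I$ has $\alpha(m')<m$.
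\item[(b)] If the last touched level of $I$ lies in $J$ and is not $\max I$, a token at that level. Its weight brings the total weight of the existing tokens of type (b) up to $1$.
\end{itemize}
A token admitted at $J\ne I$ is offered to the next larger box as soon as its height is at least $m-g(J^+)$. A box admits offers until the weight admitted so far, averaged over its page, reaches $\chi$. It is then \emph{full}. The last offers are scaled down if necessary, and weight that is not admitted is destroyed. Simultaneous events are handled in order of increasing size, with offers from smaller boxes before creation.

A box is \emph{light} if no box containing it, itself included, ever becomes full. It is \emph{heavy} if it is maximal among the boxes that become full. A point $(y,m)$ is \emph{charged at size $r$} if $V_{4r}(y,m)>V_{32r}(y,m)$ and there is $J$ of size $r$, with $g(J)-r<m\le g(J)$, whose box for $y$ is light or lies in a heavy box of size at most $34r$. Let $C(y,m)$ be the number of such $r$, and $\overline C$ its mean. Since the ranges $(4r,32r]$ overlap at most threefold, $\overline C\le3M$.

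Sums of values are averaged over $y\in\tau$ and divided by $s$. Let $W_0$ be the total initial value of the tokens created in light boxes. Let $\mu$ be the density of the union of the heavy boxes.

\n{\bf Claim 2.} $\chi\mu+W_0\le\chi/10+34\chi\overline C$.

\smallskip
A token \emph{enters} when it is admitted to a heavy box or created in a light box. Its weight does not change afterwards. Let $W$ be the total value at entry. The height at admission is at least the size of the box, so $W\ge\chi\mu+W_0$.

Between admission at $J$ and the offer to $J^+$ or removal, the height of a token is a submartingale by (\ref{mart}). Its martingale part involves only edges of $y$ below depth $g(J^+)$. Apply Lemma~\ref{avg} at level $g(J^+)$, and sum over the light boxes. Do the same in $\tau$ for the period from admission at $I$ to $t_I$. The sums telescope along each token, and give
$$W\le W_{\rm end}+W_{\rm rem}+o(1).$$
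Here $W_{\rm end}$ is the value of the tokens present at $t_I$, and $W_{\rm rem}$ is the value at removal of the tokens that have entered.

To bound $W_{\rm end}$, cut $I$ at the levels where $\kappa_{t_I}(y,\cdot)\ge2\eta^*$. Suppose that $m_1$ and $m_2$ are the first and last levels carrying tokens of type (a) in one piece. Take such a token at level $m$, created for $J$. We have $\alpha(m)\le\alpha(m_2)<m_1$. Also $m_2$ was already touched when the token was created, since $y[m]$ has received no flow since then. So eligibility gives $m_2-m_1+1\le2G|J|$. Summing $1/|J|$ over the possible $m$ and $|J|$, the piece carries weight at most $4G$ of type (a).

Within $y[p]$, the sequence $\kappa_{t_I}(y,m)$ is a nonnegative martingale in $m$. From below $\eta^*$ it reaches $2\eta^*$ with probability at most $1/2$. Hence the mean number of pieces with a level below $\eta^*$ is at most twice the fraction of incomplete pairs. Tokens of type (b) remain only for incomplete pairs. So $W_{\rm end}\le17(1+8G)\zeta<\chi/25$.

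Tokens removed at no more than half their height at entry contribute at most $W/2$ to $W_{\rm rem}$. Consider any other token, removed at height $d$. Its height at entry was at least $16$ times the size of the box where it was created. So there is a largest $J$ at which it was admitted with $8|J|\le d$. Let $r=|J|$. Then $d\le17r$: either $J=I$, or the token has also been admitted at $J^+$. If it entered at a heavy box, that box has size at most $2d\le34r$.

The vertex defining the height of the token and the owner that removes it have their deepest common ancestor at distance $d$. Their ancestors at any level $m\in(g(J)-r,g(J)]$ thus witness $V_{4r}>V_{32r}$ on the whole page $y[g(J)]$. So all of these points are charged at size $r$. The tokens assigned to this box have average weight at most $\chi$ on that page. Hence $W_{\rm rem}\le W/2+17\chi\overline C$, and the claim follows.

\n{\bf Claim 3.} {\it Except for density $O(\eps_1)$, each point in the intervals is regular, has no token of type {\rm(a)} created in a light box, and lies in a heavy box of size greater than $\ell/34$. Moreover $\overline C\ge1/60$.}

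\smallskip
By Claim 2, $W_0=O(\chi M)=O(\eps_1)$. A token of type (a) has initial value at least $16$, so the first two assertions hold. For a regular point take $J\ni m$ with $17|J|\le\ell<34|J|$. This is possible since the visit in Claim~1(ii) precedes $t_I$, whence $\ell<17x$. On its way to that visit the walk arrives at $o(J)$ while $m$ is eligible. So a token is created, and the box is not light. Thus $\mu\ge1-O(\eps)\ge0.7$, and Claim 2 gives the bound on $\overline C$.

\smallskip
Now let $J$ have size $h\ge\ell_0/34$. For each $n_1$ among its first $\eps h$ levels, put $n_2=n_1+(1-2\eps)h$. We measure a set of triples $(y,J,n_1)$ by giving each triple $1/\eps$ times the measure of a point. The triples whose box is heavy then have total measure $\mu-O(\eps_1)$. Let $t_0$ be the time when $n_1$ is first touched. Let $t'$ and $t''$ be the next visits to depths $g(J)$ and $o(J^+)$.

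\n{\bf Claim 4.} {\it Except for measure $O(\eps)$ of the triples with a heavy box, the stretch $(y[n_1],n_2-n_1)$ is $(A_i,\delta_i,\eta^*)$-filled from $t_0$ for $i=1$ or $i=2$.}

\smallskip
Set aside the triples for which $(y,n_2)$ is an exception in Claim 3. They have measure $O(\eps_1/\eps)$. For the others $t'\le t''\le t_I$. Moreover, whenever $0<\kappa(y,n_2)<\eta^*$, the level $n_2$ is eligible for all intervals of size at least $h/16$ containing it.

Suppose that $\kappa_{t''}(y,n_2)<\eta^*$. Then $J\ne I$ by completeness, so the box of $J^+$ is light. Hence $n_2$ is untouched, for otherwise it would have a token of type (a) created there. So the last touched level lies in $J$, and at time $t''$ the tokens of type (b) have total weight $1$. Each was admitted to the heavy box or created in a light box. These triples have measure at most $\chi+W_0$. Altogether,
\begin{equation}\label{late}
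\kappa_{t''}(y,n_2)\ge\eta^*\quad\text{except for measure }O(\eps\delta_2).
\end{equation}

Next suppose that $\kappa_{t'}(y,n_2)<\eta^*$, and that none of the $16$ boxes of $y$ of size $h/16$ inside $J$ is full at $t'$. Let $J'$ be the interval of that size containing $n_2$ if $n_2$ is touched, and containing the last touched level otherwise. Note that $o(J')\ge g(J)$, and consider the last arrival at $o(J')$ up to time $t'$. In the first case, a token of type (a) at $n_2$, created for $J'$, has been admitted by then. In the second case, weight $1$ of type (b) has been admitted at $J'$, because the walk has not reached $o(J'')$ for any $J''\supsetneq J'$ since $t_0$. The quotas of the $16$ boxes bound the measure of these triples by $O(\chi/\eps)$.

Call $y[n_1]$ \emph{slow} for $J$ if at time $t'$ a fraction at least $\delta_1/2$ of its elements have a full box among these $16$. Apply Markov's inequality to the last paragraph and to (\ref{late}). Except for measure $O(\eps)$, a page that is not slow has the flow required for $\delta_1$ by time $t'$, and every page has the flow required for $\delta_2$ by time $t''$.

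It remains to bound the local times. Pages $y[n_1]$ with more than $M_1$ owners account for measure at most $\eps$. Apply (\ref{mart}) to each of the first $M_1$ owners, and Lemma~\ref{avg} at level $g(J)$. On each box, their time in $[t_0,t']$ has mean at most $2hM_1+o(1)$. So it is at most $A_1h/2$ except for measure $O(\eps)$.

For slow pages apply (\ref{mart}) also on $[t',t'']$, with $d=n_1-o(J^+)\le34h$. This time average over the page of the enclosing box of size $64h$, or over $\tau$ if there is none. Sum over all triples for which that box is light or absent; these include the triples with a heavy box. A point lies in at most $10$ full boxes whose $2^{10}$-fold enlargement is light or absent. So the slow triples in this sum have measure at most $(2/\delta_1)\cdot16\cdot10$. The integral over them of the time in $[t',t'']$, divided by $h$, is therefore at most $34M_1\cdot320/\delta_1+o(1)$. Thus the local time in $[t_0,t'']$ is at most $A_2h/2$ except for measure $O(\eps)$. This proves the claim.

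\smallskip
Except for measure $O(\eps)$, the stretches in Claim 4 also have mean of $V$ at most $M_1$ and density of bad pages at most $\delta_2$. Define $\Phi=V-V_{\eps h/9}$ on the first $(1-\eps)h$ levels of each heavy box of size $h$, and $\Phi=0$ elsewhere. By the inductive hypothesis, $\Phi$ has mean at least $(1-O(\eps))z$.

Suppose that a point in these first levels is charged at size $r$. The interval responsible does not contain the point, and begins within $2r$ levels after it. If it lies in the heavy box then $r\ge h/34$, and otherwise $2r\ge\eps h$. In both cases $4r\ge\eps h/9$. So at every point
$$V-V_{s/P}\ \ge\ V-V_{32x}\ \ge\ \Phi+C/3.$$
By Claim 3 the mean is at least $(1-O(\eps))z+1/180\ge z+1/200$.
\end{proof}

\section{Allocations and the game}\label{strategy}

We now turn a winning strategy for Opponent into allocations that contradict Corollary~\ref{noalloc}. The difficulty is that in (\ref{legal}) a string pays only the \emph{maximum} of $a$ over the strings matched with it. We first construct weights for which this saves little.

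Given integers $T$ and $Q$, a measure $\nu$ on pairs of strings is \emph{sparse at $m$} if some set $E_m$ of at most $T2^m$ pairs of length $m$ carries all of $\nu$ except for mass $1/Q$.

\begin{lemma}\label{weights}
Let $T\ge100$, let $Q$ be sufficiently large, and let $H=Q^{30}$ and $l\le Q^{35}$. There is a rational function $a^l$, supported on the lengths in $(l,l+H]$, with $\|a^l\|\le1$ and the following property.

Let $\nu$ be a measure on pairs of length $l+H$, with both marginals at most $T\lambda$, which is sparse at all but $Q^{25}$ lengths. Let $U$ be the set of $\tau$ whose mass in the second marginal is at least $\lambda(\tau)/T$. Suppose that $b(\sigma\uhr m)\ge a^l(\tau\uhr m)$ whenever $\nu(\sigma,\tau)>0$ and $l<m\le l+H$. Then the restriction of $b$ to these strings $\sigma\uhr m$ has norm at least $\lambda(U)/2-5/T$.
\end{lemma}

\begin{proof}
Let $R=T^3$ and $\theta_1=1$. For $r=1,\dots,R$ choose integers $h_r,q_r$ and define $\theta_{r+1}$ so that
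$$2^{h_r}\ge T^3/\theta_r^2,\qquad q_r=20T^22^{h_r},\qquad\theta_{r+1}=2^{-3q_r}T^{-5}.$$
Let $m\in(l+h_R,l+H-3q_R]$, $r\le R$, and $d\in(2q_r,3q_r]$. For each $\tau$ of length $m-h_r$, choose independently and uniformly an extension $g(m,d,\tau)$ by $d$ bits. Add $2^d/(HRq_r)$ to $a^l$ at this string. Then $\|a^l\|\le1$.

Fix $m,r$. A set $\Gamma$ of pairs of length $m$ is \emph{tame} if each string occurs at most $T/\theta_r$ times in each coordinate, and its pairs have at most $3T2^m$ initial segments in all. Let $Z$ be a set of strings of length $m$ with $\lambda(Z)\le1/T$. Call $(d,\tau)$ \emph{spoiled} if $g(m,d,\tau)\uhr m$ lies in $Z$, or shares a first coordinate in $\Gamma$ with $g(m,d,\tau')\uhr m$ for a lexicographically earlier $\tau'$.

Reveal the $n=q_r2^{m-h_r}$ choices in order. The conditional probabilities of being spoiled always sum to at most $n(1/T+(T/\theta_r)^22^{-h_r})\le2n/T$. By the exponential moment bound, $5n/T$ or more are spoiled with probability at most $e^{-n/T}=\exp(-20T2^m)$. A tree of pairs is described by four bits per node, so there are at most $\exp(9T2^m)$ choices of $\Gamma$ and $Z$. We can therefore fix $g$ so that, for all $m,r$, all tame $\Gamma$, and all $Z$, less than a fraction $5/T$ is spoiled.

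Now let $\nu$ be given. All but $H/T$ of the $m\in(l,l+H]$ lie in the range above and have two further properties: $\nu$ is sparse at $m$ and at every $m-2^j\ge0$; and the martingale of densities of $U$ has squared $L^2$ increment at most $1/Q$ between lengths $m-h_R$ and $m+3q_R$. Fix such an $m$. Let $\Gamma_0$ consist of the pairs in $E_m$ whose initial segments lie in all the $E_{m-2^j}$. It misses mass at most $Q^{-1/2}$, and has at most $T2^m(1+\sum_j2^{j-2^j})\le3T2^m$ initial segments.

For all but $R/T$ of the $r$, at most $2^m/T$ pairs of $\Gamma_0$ have mass in $[\theta_{r+1}2^{-m},\theta_r2^{-m})$. Fix such an $r$, and let $Z$ be the set of their second coordinates. The set $\Gamma$ of pairs in $\Gamma_0$ of mass at least $\theta_r2^{-m}$ is tame. All remaining pairs of length $m$ have total mass at most
\begin{equation}\label{rest}
T\theta_{r+1}+Q^{-1/2}\le2\cdot2^{-3q_r}T^{-4}.
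\end{equation}

Fix $d$. The $\tau$ of length $m-h_r$ in which $U$ has density at least $1/T$ have measure at least $\lambda(U)-1/T$. Apart from measure $4T^22^d/Q\le1/T$, the density in $g=g(m,d,\tau)$ is then at least $1/(2T)$, so that $g$ has mass at least $\lambda(g)/(2T^2)$. By (\ref{rest}), apart from a further measure $1/T$, some pair in the support of $\nu$ extends $g$ and passes through $\Gamma$ or $Z$.

Discard the spoiled $\tau$. On average over $d$, measure at least $\lambda(U)-8/T$ remains. For fixed $d$, the remaining $\tau$ give distinct first coordinates at length $m$, hence at length $m-h_r+d$. There $b$ is at least $2^d/(HRq_r)$. These values at least double from each $d$ to the next, and a length together with $d$ determines $m$. So $b$ at any string is at least half the sum of the values assigned to it. Summing over $m,r,d$ gives the bound $(\lambda(U)-10/T)/2$.
\end{proof}

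\begin{proof}[Proof of Proposition~\ref{win}]
The games are finite, so otherwise Opponent has a winning strategy for every $L$. Let $M=2/\eps$. Take $\Lambda$ and $\delta$ from Corollary~\ref{noalloc} for $C=5\cdot2^{|\sigma_0|}/\eps$. Fix a large even $N$ and $k=2^\Lambda N+1$. For each large power of two $B$, choose in turn $T$, $Q$, and $L$ sufficiently large, and play against Opponent's strategy as follows. Put $H=Q^{30}$ and $\gamma=Q^{-10}$.

The positions after $\sigma_0$ begin with $k$ blocks. Each consists of $\log B$ \emph{label} positions, $H$ \emph{weighted} positions, and $H$ \emph{spare} positions. Let $L_1\le Q^{35}$ be the length at which the last block ends. For a leaf $v$, let $X_v$ be the set of extensions of $\sigma_0$ of length $L$ whose labels spell $v$. The pages of level $n$ are the strings ending at the last weighted position of block $n$. The space $\mathcal Y$ consists of the pages of level $k$, with the measure $\lambda$.

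\n{\it First move.} For $N\le n<k$, add $\frac{\eps}{2\Lambda n}a^l$ to $a$, where $l$ is the length at which the label of block $n$ ends. For each $i\le2^{L_1}$, add $\eps$ on all extensions of length $L_1+i$ of the $i$th string of length $L_1$. Together this costs at most $2\eps$.

If $F(x)$ ever extends the $i$th string, then $b(x\uhr{L_1+i})\ge\eps$. So if the pair $(x,F(x)\uhr{L_1})$ is given measure $\lambda(x)$, then
\begin{equation}\label{price}
\text{the pairs that ever occur have total measure at most }1/\eps.
\end{equation}

\n{\it Probes.} Run the walk until its time at the root is $\eps N$. At a request at the leaf $v$, let $\pi$ be the image of $\lambda$ on $X_v$ under $x\mapsto(x,F(x))$, where $F$ is the latest map. For a set $S$ of strings of length $m$, let $S^*$ be the set of $\sigma$ of length $m$ with $\pi(\{\sigma\}\times S)\ge\gamma2^{-m}$. We want
\begin{equation}\label{hall}
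\lambda(S^*)\le M\lambda(S)+\gamma
\end{equation}
for all $S$, at all lengths $m\le L_1$ not yet probed. While this fails for some such $S$, we \emph{probe} its length: we add $\eps\gamma$ to $a$ on $S$, and obtain a new map.

\n{\bf Claim 1.} {\it In the whole play there are at most $Q^{25}$ probes, and they cost at most $\eps$.}

\smallskip
Consider a probe and $\sigma\in S^*$. The pairs $(x,F(x)\uhr{L_1})$ that pass through $\{\sigma\}\times S$ have measure at least $\gamma\lambda(\sigma)$. If one of them occurs in a later map, then $b(\sigma)\ge\eps\gamma$. Otherwise they all occur here for the last time. By $\|b\|\le1$ and (\ref{price}), the sum of $\eps\gamma\lambda(S^*)$ over all probes is at most $2$. This also applies to a probe about to be made. Since $\lambda(S^*)$ exceeds both $\gamma$ and $M\lambda(S)$, the claim follows.

\n{\bf Claim 2.} {\it If {\rm(\ref{hall})} holds for all $S$ of length $m$, then at most $(2M+2)2^m$ pairs carry all of $\pi$ except for mass $2Q^{-5/4}$.}

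\smallskip
Let $p=Q^{-5}$, and call a pair \emph{thick} if its mass is at least $p2^{-m}$. Each $\sigma$ lies in $n_\sigma\le1/p$ thick pairs. Put strings into $S$ independently with probability $p$. Then $\sigma\in S^*$ with probability at least $pn_\sigma/2$. So (\ref{hall}) gives $\sum_\sigma n_\sigma\le(2M+2)2^m$.

Now use probability $p^{1/2}$. If the pairs at $\sigma$ that are not thick have mass at least $p^{1/4}2^{-m}$, then $\sigma\in S^*$ with probability at least $1/2$, by Chebyshev's inequality. Such $\sigma$ thus have measure at most $2(Mp^{1/2}+\gamma)\le p^{1/4}$. The claim follows.

\n{\it The flow.} Once (\ref{hall}) holds, take an unprobed spare length $m$ in block $n$. There the first marginal of $\pi$ is at most $B^{n-k}\lambda$. So the second marginal gives any $S$ mass at most $2\gamma+MB^{n-k}\lambda(S)$. Hence the pages of level $n$ on which its density exceeds $2MB^{n-k}$ carry mass at most $4\gamma$. Delete this mass for all $n$. What remains is a measure $\pi'$ with at least half of the mass $2^{-|\sigma_0|}B^{-k}$ of $\pi$.

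The \emph{raw flow} of the request is the density on $\mathcal Y$ of the second marginal of $\pi'/N$. Thus
\begin{equation}\label{ration}
\text{a request gives a page of level $n$ raw flow at most }2MB^{n-k}/N.
\end{equation}
When a page of level $k$ has received raw flow $1$, we add $2$ to $a$ on it and obtain a new map. By (\ref{legal}) the page is never used again, so its total raw flow is at most $2$.

We give no further flow, and make no further move, if the number of requests would exceed $2\eps NB^k$, or the number below some vertex of depth $n$ would exceed $B^{1/4}B^{k-n}$. The moves of the last paragraph then cost at most $4\eps$. So $\|a\|\le7\eps$, and the play is legal for large $L$.

By (\ref{mart}), from any position the expected number of requests below a vertex of depth $n$, before the next visit to depth $n-d$, is at most $(d+1)B^{k-n}$. Until the end of the walk it is at most $(n+N+1)B^{k-n}$. By the Markov property, these numbers have exponential tails on the scale of their bounds. The number of excursions from the root is Poisson with mean $\eps NB$, and each makes $B^{k-1}$ requests on average. So with probability tending to $1$ we do not stop early, and there are at least $\eps NB^k/2$ requests.

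For a vertex $v$ of depth $n\in[N,k)$, let $\nu_v$ be the sum of $\pi'/N$ over the requests below $v$, cut to the length of the pages of level $n$. Its marginals are at most $T\lambda$. By Claim 2 it is sparse at every length that is never probed. Let $U_v$ be the set of pages of level $n$ that receive raw flow at least $1/T$ from below $v$. Different vertices use disjoint parts of $b$, so Lemma~\ref{weights} gives
$$\sum_{N\le n<k}\frac{\eps}{2\Lambda n}\sum_{v\text{ of depth }n}\Bigl(\frac{\lambda(U_v)}2-\frac5T\Bigr)\le1.$$
As $T$ is large compared with $B^k$, for every outcome of the walk
\begin{equation}\label{owners}
\sum_{N\le n<k}\frac1n\sum_{v\text{ of depth }n}\lambda(U_v)\le5\Lambda/\eps.
\end{equation}

The allocation is obtained from the raw flow by one more deletion. At a request below a vertex $v$ of depth $n\in[N,k)$, delete the flow on each page of level $n$ that has previously received raw flow less than $B^{-1/2}$ from below~$v$.

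\n{\bf Claim 3.} {\it For large $B$, these allocations form a diffuse sequence satisfying {\rm(i)--(iii)} of Corollary~\ref{noalloc}.}

\smallskip
By (\ref{ration}), the flow deleted on account of $v$ is $O(B^{-1/2})$ on a page in $U_v$. On any other page it is at most $1/T$. By (\ref{owners}) the total deleted tends to $0$, which gives (i). A page owned by $v$ lies in $U_v$, so (\ref{owners}) gives (ii), and $\EE V$ stays bounded. A vertex of depth $n+1$ sends raw flow $O(B^{-3/4})$ into any page of level $n$. So it owns at most a fraction $O(B^{-1/4})$ of that page, and the sequence is diffuse.

Finally, suppose that a bad page of level $n$ has at most $\ell_0$ owners. By (\ref{ration}), one of them has at least $N^{1/2}B^{k-n}/(2M\ell_0)$ requests below it, as an owner, in a single excursion below depth $n-\ell_0$. By the tail bound above, this has probability at most $2\exp(-cN^{1/4}/M)$ for each excursion, with $c>0$ absolute. An owner is visited in at most $1+k+N$ such excursions on average. So for large $N$ we have $\PP(y[n]\text{ is bad})\le2\,\EE V(y,n)/\ell_0$, and (iii) follows from (ii).

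\smallskip
Claim 3 contradicts Corollary~\ref{noalloc}.
\end{proof}

\end{document}
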